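# Congruence Formats for Weak Probabilistic Bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give three syntactic criteria on probabilistic operational rules that together make the weak probabilistic bisimilarity of Segala and Lynch a congruence. Its rooted version is then a congruence also for choice and unguarded recursion. The first criterion is the coolness condition of Bloom and van Glabbeek. The other two forbid the two ways of copying the outcome of a random step: drawing it twice, and using one draw twice. We determine what is lost when either or both of these are dropped. In each case we define a finer bisimilarity and prove that it is a congruence. On finite-state processes it is the coarsest congruence contained in weak probabilistic bisimilarity, and it is decidable in polynomial time.

## 1 Introduction

A behavioral equivalence supports modular reasoning only if it is a *congruence*, so that a component can be replaced by an equivalent one inside any context. Rule formats establish this for a whole class of languages at once, by restricting the shape of their operational rules. For weak bisimilarity, which disregards silent steps, the standard formats are the *cool* formats of Bloom [2] and van Glabbeek [9].

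For systems that combine nondeterminism with probability, the corresponding equivalence is the *weak probabilistic bisimilarity* of Segala and Lynch [14, 15]. It has been axiomatized [8], it can be decided in polynomial time [10], and its congruence property has been checked for individual calculi. Probabilistic rule formats exist for strong and for branching bisimilarity. To our knowledge, none is known for weak probabilistic bisimilarity.

The cool formats do not carry over as they stand. A cool rule may copy the state that an argument reaches by a visible step. When that state is random, copying has two meanings: the rule can *resample* the distribution, or it can *share* one sample between several positions. Both break congruence, for different reasons.

We show that these are the only new obstacles. Cool rules that neither resample nor share preserve weak probabilistic bisimilarity. For the remaining cool rules we identify the equivalence that is preserved instead.

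| Rules may | Restriction on answers to a visible step | Congruence |
|---|---|---|
| neither resample nor share | none | $\approx$ |
| resample | each transition in a mixture must suffice on its own | $\approx_{\mathsf r}$ |
| share | silent runs after the step must reach a chosen class with probability one | $\approx_{\mathsf s}$ |
| do both | both restrictions | $\approx_{\mathsf{rs}}$ |

The congruence results hold for all processes, and their rooted versions cover choice and unguarded recursion. For finite-state processes we also prove the converse: in each row, no coarser congruence is contained in $\approx$.

**Related work.** Probabilistic formats for strong bisimilarity were given by Bartels [1] and by D'Argenio and Lee [5], among others. The closest work is that of Lee and de Vink [12] and of Castiglioni and Tini [4] on branching bisimilarity, and that of D'Argenio, Lee and Gebler [6] on strong bisimilarity with combined transitions. The last of these restricts the repeated use of distribution variables, and our second criterion is of that kind.

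Proposition 3.10 below says that weak transitions still obey the rules. Without probabilities, this is the lax-model property of Bonchi et al. [3], which Tsampas et al. [16] derive from conditions on one layer of syntax. We use the same reduction to one layer, for silent runs that need only terminate with probability one.

Our treatment of recursion adapts Milner's argument [13]. The use of many copies to estimate probabilities goes back to Larsen and Skou [11].

**Paper outline.** Section 2 introduces languages, silent runs and weak probabilistic bisimilarity, along with two running examples. Section 3.1 presents the criteria. Section 3.2 proves the congruence theorem (Theorem 3.11), and Section 3.3 proves its converse (Theorem 3.14) and the complexity bound (Theorem 3.17). Three auxiliary lemmas are proved in the appendix.

## 2 Preliminaries

### 2.1 Probabilistic operational semantics

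All distributions have countable support, and convex combinations may be countably infinite. We write $\delta_p$ for a Dirac distribution, $h_*\mu$ for the image of $\mu$ under a function $h$, and $R;S$ for relational composition.

For a relation $R$, we write $\mu\mathrel{\overline R}\nu$ if some distribution on $R$, called a *coupling*, has marginals $\mu$ and $\nu$. We use three standard facts:

- $\overline R$ is closed under convex combinations.
- $\overline R;\overline S\subseteq\overline{R;S}$, by gluing couplings along their common marginal.
- If $E$ is an equivalence, then $\mu\mathrel{\overline E}\nu$ if and only if the induced distributions $\mu/E$ and $\nu/E$ on classes are equal.

Fix a set $A$ of visible actions, with at least two elements, and a silent action $\tau\notin A$. We let $a$ range over $A$ and $\alpha$ over $A\cup\{\tau\}$. A *probabilistic automaton* is a set of states with transitions $p\xrightarrow{\alpha}\mu$, where $\mu$ is a distribution on states. A state is *finite-state* if finitely many states and transitions are reachable from it.

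**Definition 2.1.** A *language* is a signature $\Sigma$ of finitary operators together with a set of rules

$$\frac{\{\,x_i\xrightarrow{\alpha_i}\xi_i\mid i\in I\,\}}{f(x_1,\dots,x_n)\xrightarrow{\alpha}\pi_1t_1\oplus\dots\oplus\pi_dt_d}.$$

Here $I\subseteq\{1,\dots,n\}$, and the $\pi_k$ are positive reals with sum $1$. Each $t_k$ is a $\Sigma$-term over $x_1,\dots,x_n$ and the *sample variables* $y_{i,1},y_{i,2},\dots$ of the premises $i\in I$.

Given closed terms $\vec p$ and distributions $\vec\mu=(\mu_i)_{i\in I}$, choose $k$ with probability $\pi_k$ and draw each $y_{i,j}$ from $\mu_i$, all independently. Substitute these values and $\vec p$ in $t_k$, and let $\theta(\vec p,\vec\mu)$ be the law of the resulting term. The rule derives $f(\vec p)\xrightarrow{\alpha}\theta(\vec p,\vec\mu)$ from the transitions $p_i\xrightarrow{\alpha_i}\mu_i$.

General terms are built from variables, $\Sigma$, choice $G+H$ and recursion $\mathrm{rec}\,X.G$. Choice and recursion do not belong to $\Sigma$. *Processes* are closed terms. Their transition relation is the least one that is closed under the rules, gives $p+q$ all transitions of $p$ and of $q$, and gives $\mathrm{rec}\,X.G$ all transitions of $G[\mathrm{rec}\,X.G/X]$. Recursion need not be guarded.

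**Example 2.2 (Probabilistic CCS).** There is a constant $0$ with no rules. The prefix $\alpha.(\pi_1x_1\oplus\dots\oplus\pi_nx_n)$ has one rule, with no premises, action $\alpha$ and target $\pi_1x_1\oplus\dots\oplus\pi_nx_n$. Parallel composition has the rules

$$\frac{x_1\xrightarrow{\alpha}\xi_1}{x_1\|x_2\xrightarrow{\alpha}y_{1,1}\|x_2}\qquad
\frac{x_2\xrightarrow{\alpha}\xi_2}{x_1\|x_2\xrightarrow{\alpha}x_1\|y_{2,1}}\qquad
\frac{x_1\xrightarrow{a}\xi_1\quad x_2\xrightarrow{\bar a}\xi_2}{x_1\|x_2\xrightarrow{\tau}y_{1,1}\|y_{2,1}}.$$

Restriction, relabelling and hiding have their usual rules. We abbreviate $b.0$ to $b$.

**Example 2.3 (Pairs).** Fix distinct actions $\mathit{fst},\mathit{snd}\in A$. The operator $\langle x_1,x_2\rangle$ has the axioms $\langle x_1,x_2\rangle\xrightarrow{\mathit{fst}}x_1$ and $\langle x_1,x_2\rangle\xrightarrow{\mathit{snd}}x_2$, and the rules

$$\frac{x_1\xrightarrow{\tau}\xi_1}{\langle x_1,x_2\rangle\xrightarrow{\tau}\langle y_{1,1},x_2\rangle}\qquad
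\frac{x_2\xrightarrow{\tau}\xi_2}{\langle x_1,x_2\rangle\xrightarrow{\tau}\langle x_1,y_{2,1}\rangle}.$$

### 2.2 Silent runs

**Definition 2.4.** A *run* is a Markov chain on a countable set of nodes that stops with probability one. Every node is labelled by a state $p$ and is of one of three kinds.

- At a *terminal* node the chain stops.
- All successors of an *idle* node are labelled $p$.
- At an *active* node the label of the successor has law $\mu$, for some transition $p\xrightarrow{\tau}\mu$.

We write $\mu\Rightarrow\nu$ if the first and last labels of some run have laws $\mu$ and $\nu$. We write $p\Rightarrow\nu$ for $\delta_p\Rightarrow\nu$.

Nodes represent the memory of a scheduler, and idle nodes its coin tosses. Thus $\Rightarrow$ is the silent weak combined transition of [14]. Versions of the next two lemmas appear in [7, 10, 14]. Proofs are included in the appendix.

**Lemma 2.5 (Properties of runs).**

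1. The relation $\Rightarrow$ is reflexive and transitive, and $p\xrightarrow{\tau}\mu$ implies $p\Rightarrow\mu$.
2. For positive weights $w_i$ with sum $1$, we have $\sum_iw_i\mu_i\Rightarrow\nu$ if and only if $\nu=\sum_iw_i\nu_i$ for some $\nu_i$ with $\mu_i\Rightarrow\nu_i$.
3. Suppose that $p\mathrel Rq$ and $p\xrightarrow{\tau}\kappa$ always imply $q\Rightarrow\lambda$ and $\kappa\mathrel{\overline R}\lambda$ for some $\lambda$. If $\mu\mathrel{\overline R}\nu$ and $\mu\Rightarrow\mu'$, then $\nu\Rightarrow\nu'$ and $\mu'\mathrel{\overline R}\nu'$ for some $\nu'$.

In particular, a function $h$ preserves $\Rightarrow$ if $h(p)\Rightarrow h_*\mu$ holds for every transition $p\xrightarrow{\tau}\mu$.

**Lemma 2.6 (Flows).** In a finite automaton with silent transitions $p_t\xrightarrow{\tau}\mu_t$, two distributions satisfy $\mu\Rightarrow\nu$ if and only if there are reals $f_t\ge0$ with

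$$\nu=\mu+\sum_tf_t\,(\mu_t-\delta_{p_t}).$$

### 2.3 Weak probabilistic bisimulation

**Definition 2.7.** Write $\mu\sqsubseteq_R\nu$ if $\nu\Rightarrow\nu'$ and $\mu\mathrel{\overline R}\nu'$ for some $\nu'$.

An *$\alpha$-response* of $q$ is a countable family $(w_i,q_i,\nu_i)$, with positive weights $w_i$ of sum $1$, such that

$$q\Rightarrow\sum_iw_i\delta_{q_i}\qquad\text{and}\qquad q_i\xrightarrow{\alpha}\nu_i\ \text{ for all }i.$$

The $q_i$ need not be distinct. The response *answers $\mu$ along $R$* if $\mu\sqsubseteq_R\sum_iw_i\nu_i$. We then also say that $q$ answers $(\alpha,\mu)$ along $R$.

**Definition 2.8.** A relation $R$ is a *weak simulation* if, whenever $p\mathrel Rq$:

- $p\xrightarrow{a}\mu$ implies that $q$ answers $(a,\mu)$ along $R$;
- $p\xrightarrow{\tau}\mu$ implies $\mu\sqsubseteq_R\delta_q$.

*Weak probabilistic bisimilarity* $\approx$ is the largest symmetric weak simulation. Two states are *rooted* bisimilar, $p\simeq q$, if each answers every transition of the other along $\approx$, silent transitions included. Open terms are related if they are related under every closing substitution.

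**Lemma 2.9.** If $\langle p,q\rangle\approx\langle p',q'\rangle$, then $p\approx p'$ and $q\approx q'$.

*Proof.* The transition $\langle p,q\rangle\xrightarrow{\mathit{fst}}\delta_p$ is answered by $\langle p',q'\rangle$. Silent steps lead from pairs to pairs, and the first projection preserves $\Rightarrow$. Hence $p'\Rightarrow\nu$ for some $\nu$ with $\delta_p\mathrel{\overline\approx}\nu$.

Every transition of $p$ is matched by every state in the support of $\nu$. Averaging these matches and prefixing the run $p'\Rightarrow\nu$ gives a match from $p'$. The same holds with $p$ and $p'$ exchanged. So adding $(p,p')$ and $(p',p)$ to $\approx$ gives a symmetric weak simulation, and $p\approx p'$. The second component is treated alike. ∎

## 3 Weak probabilistic congruences

### 3.1 The three criteria

The *patience rule* for argument $i$ of $f$ is

$$\frac{x_i\xrightarrow{\tau}\xi_i}{f(x_1,\dots,x_n)\xrightarrow{\tau}f(x_1,\dots,y_{i,1},\dots,x_n)}.$$

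An argument is *patient* if the language has this rule for it. A position in a $\Sigma$-term is patient if the path to it passes only through patient arguments.

**Criterion 1 (Coolness).** Only patience rules have a $\tau$-premise. Moreover, in every rule:

- for each $i\in I$, argument $i$ is patient and $x_i$ does not occur in the target;
- sample variables occur only at patient positions.

Together with the rule shape of Definition 2.1, these are the conditions of the simply WB cool format [2, 9].

**Example 3.1 (Continuation of Examples 2.2 and 2.3).** All operators of both examples satisfy Criterion 1. Choice would not, since a silent step of one summand discards the other. This is why it is kept outside $\Sigma$.

**Lemma 3.2.** Let $t(z_1,\dots,z_d)$ be a $\Sigma$-term in which each $z_e$ occurs once, at a patient position, with processes substituted for any other variables. If $\lambda_e\Rightarrow\lambda'_e$ for all $e$, then

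$$t_*\Big(\bigotimes_e\lambda_e\Big)\Rightarrow t_*\Big(\bigotimes_e\lambda'_e\Big).$$

*Proof.* Fix values for all variables but $z_e$. By the patience rules on the path to $z_e$, the resulting function maps silent transitions to silent transitions, so it preserves $\Rightarrow$. Average over the fixed values using Lemma 2.5(2), and change one coordinate after another. ∎

The remaining two criteria have no counterpart for labelled transition systems. Both hold in Examples 2.2 and 2.3. Below, $\eta$ stands for $\frac12b\oplus\frac12c$.

**Criterion 2 (Single sampling).** No term $t_k$ contains two different sample variables of the same premise.

**Example 3.3 (Resampling).** Let $\mathrm{res}$ be a patient unary operator with the rule

$$\frac{x_1\xrightarrow{a}\xi_1}{\mathrm{res}(x_1)\xrightarrow{a}\langle y_{1,1},y_{1,2}\rangle}.$$

It satisfies Criterion 1 but not Criterion 2. For $P=a.b+a.c$ we have $P\simeq P+a.\eta$, because $P$ can mix its two transitions.

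However, $\mathrm{res}(P+a.\eta)$ has an $a$-transition that gives $\langle b,c\rangle$ probability $\frac14$. The process $\mathrm{res}(P)$ can only mix $\langle b,b\rangle$ and $\langle c,c\rangle$. By Lemma 2.9, the two are not bisimilar.

**Criterion 3 (Single use).** No sample variable occurs twice in a term $t_k$.

**Example 3.4 (Sharing).** Let $\mathrm{sh}$ be a patient unary operator with the rule

$$\frac{x_1\xrightarrow{a}\xi_1}{\mathrm{sh}(x_1)\xrightarrow{a}\langle y_{1,1},y_{1,1}\rangle}.$$

It satisfies Criteria 1 and 2 but not Criterion 3. For $u=\tau.\eta$ and $Q=a.u$ we have $Q\simeq Q+a.\eta$, because $Q$ can follow its $a$-step by the silent step of $u$.

Now $\mathrm{sh}(Q+a.\eta)$ has an $a$-transition to $\frac12\langle b,b\rangle\oplus\frac12\langle c,c\rangle$. The process $\mathrm{sh}(Q)$ must move to $\langle u,u\rangle$. It must then toss both coins, since $u$ is bisimilar to neither $b$ nor $c$. This ends in $\langle b,c\rangle$ with probability $\frac14$, so congruence fails again.

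We therefore consider four formats.

**Definition 3.5.** Let $M\subseteq\{\mathsf r,\mathsf s\}$. A language is *$M$-cool* if it satisfies Criterion 1, satisfies Criterion 2 unless $\mathsf r\in M$, and satisfies Criterion 3 unless $\mathsf s\in M$.

### 3.2 A bisimilarity for each format

Resampling exposes the scheduler's coin tosses before a visible step. Sharing exposes the process's coin tosses after it. We restrict answers accordingly.

**Definition 3.6.** Write $p\mathrel{R^\bullet}q$ if $\delta_p\sqsubseteq_R\delta_q$, that is, if $q$ can silently reach states related to $p$ with probability one. Put

$$\sqsubseteq^M_R\;=\;\begin{cases}\overline{R^\bullet}&\text{if }\mathsf s\in M,\\ \sqsubseteq_R&\text{otherwise.}\end{cases}$$

An $a$-response $(w_i,q_i,\nu_i)$ *$M$-answers* $\mu$ along $R$ if

$$\begin{cases}\mu\sqsubseteq^M_R\nu_i\text{ for every }i&\text{when }\mathsf r\in M,\\[2pt] \mu\sqsubseteq^M_R\sum_iw_i\nu_i&\text{when }\mathsf r\notin M.\end{cases}\tag{1}$$

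For $\tau$-responses, $M$-answering simply means answering. Replacing answers by $M$-answers in Definition 2.8 defines *$M$-simulations*, $\approx_M$ and $\simeq_M$.

For $M=\emptyset$ we recover $\approx$ and $\simeq$. The following lemma is proved in the appendix.

**Lemma 3.7 (Properties of answers).** Let $R$ be a relation and $S$ an $M$-simulation.

1. The relation $\sqsubseteq^M_R$ is monotone in $R$, is closed under convex combinations, and lies between $\overline R$ and $\sqsubseteq_R$. A response satisfying (1) answers $\mu$. If $q$ answers $(\tau,\mu)$ along $R$, then $\mu\sqsubseteq_R\delta_q$.
2. If $\mu\sqsubseteq^M_R\nu\sqsubseteq^M_S\lambda$, then $\mu\sqsubseteq^M_{R;S}\lambda$. The same holds without the superscripts.
3. Let $q$ $M$-answer $(\alpha,\mu)$ along $R$, and let $q\mathrel Sq'$. If $\alpha=\tau$, assume also that $q'$ answers every silent transition of $q$ along $S$. Then $q'$ $M$-answers $(\alpha,\mu)$ along $R;S$.
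4. If $q'$ has all the transitions of $q$, then $q'$ $M$-answers along $R$ whatever $q$ does.

It follows that $M$-simulations include the identity and are closed under unions and composition. So $\approx_M$ and $\simeq_M$ are equivalences, and ${\simeq_M}\subseteq{\approx_M}\subseteq{\approx}$.

**Remark 3.8.** If $\delta_p\sqsubseteq_R\sum_iw_i\nu_i$, then Lemma 2.5(2) gives $p\mathrel{R^\bullet}q$ for every $q$ in the support of every $\nu_i$. So an answer to a Dirac distribution is an $M$-answer for every $M$. The four bisimilarities therefore coincide on automata whose visible transitions are Dirac, and in particular on labelled transition systems.

Call a relation $R$ *$\Sigma$-closed* if $p_j\mathrel Rq_j$ for all $j$ implies $f(\vec p)\mathrel Rf(\vec q)$, for every $f\in\Sigma$. The next two results concern a single rule application.

**Lemma 3.9.** Assume Criterion 1 and let $R$ be $\Sigma$-closed. Consider a rule that satisfies Criterion 3 unless $\mathsf s\in M$. If $p_j\mathrel Rq_j$ for $j\notin I$ and $\mu_i\sqsubseteq^M_R\nu_i$ for $i\in I$, then

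$$\theta(\vec p,\vec\mu)\sqsubseteq^M_R\theta(\vec q,\vec\nu).$$

*Proof.* Let $t$ be a $\Sigma$-term over the $x_j$ with $j\notin I$ and further variables $z_1,\dots,z_d$, each of which occurs once, at a patient position. Write $t^p$ and $t^q$ for the results of substituting $\vec p$ and $\vec q$ for the $x_j$. We claim that

$$\kappa_e\sqsubseteq_R\lambda_e\text{ for all }e\quad\Longrightarrow\quad t^p_*\Big(\bigotimes_e\kappa_e\Big)\sqsubseteq_Rt^q_*\Big(\bigotimes_e\lambda_e\Big).\tag{2}$$

Choose $\lambda_e\Rightarrow\lambda'_e$ with $\kappa_e\mathrel{\overline R}\lambda'_e$. Lemma 3.2 gives $t^q_*(\bigotimes\lambda_e)\Rightarrow t^q_*(\bigotimes\lambda'_e)$. As $R$ is $\Sigma$-closed, the product of the couplings gives $t^p_*(\bigotimes\kappa_e)\mathrel{\overline R}t^q_*(\bigotimes\lambda'_e)$. This proves (2).

By convexity we may assume that the target of the rule is a single term. If $\mathsf s\notin M$, each of its sample variables occurs once, and (2) is the assertion.

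If $\mathsf s\in M$, draw independently for each sample variable $y=y_{i,j}$ a pair $(u_y,v_y)\in R^\bullet$ from a coupling of $\mu_i$ and $\nu_i$. Substituting the $u_y$ and $\vec p$ on one side, and the $v_y$ and $\vec q$ on the other, couples $\theta(\vec p,\vec\mu)$ with $\theta(\vec q,\vec\nu)$. Fix an outcome of these draws. Rename the occurrences of sample variables apart and apply (2) to $\delta_{u_y}\sqsubseteq_R\delta_{v_y}$. This shows that the two resulting terms are related by $R^\bullet$. ∎

**Proposition 3.10.** Consider a rule of an $M$-cool language and a $\Sigma$-closed relation $R$. Suppose that $p_j\mathrel Rq_j$ for $j\notin I$, and that $q_i$ $M$-answers $(\alpha_i,\mu_i)$ along $R$ for $i\in I$. Then $f(\vec q)$ $M$-answers $(\alpha,\theta(\vec p,\vec\mu))$ along $R$.

*Proof.* Suppose first that all premises are visible. Let $(w^i_k,q^i_k,\nu^i_k)_k$ be the response of $q_i$. For a tuple of indices $\mathbf k=(k_i)_{i\in I}$, put $w_{\mathbf k}=\prod_iw^i_{k_i}$ and $\vec\nu_{\mathbf k}=(\nu^i_{k_i})_{i\in I}$. Let $\vec q_{\mathbf k}$ be $\vec q$ with each $q_i$, $i\in I$, replaced by $q^i_{k_i}$.

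The arguments in $I$ are patient, so Lemma 3.2 gives

$$f(\vec q)\Rightarrow\sum_{\mathbf k}w_{\mathbf k}\,\delta_{f(\vec q_{\mathbf k})}.$$

These arguments do not occur in the target, so the rule gives $f(\vec q_{\mathbf k})\xrightarrow{\alpha}\theta(\vec q,\vec\nu_{\mathbf k})$. We have obtained an $\alpha$-response of $f(\vec q)$, and we check that it satisfies (1).

If $\mathsf r\in M$, Lemma 3.9 gives $\theta(\vec p,\vec\mu)\sqsubseteq^M_R\theta(\vec q,\vec\nu_{\mathbf k})$ for every $\mathbf k$.

If $\mathsf r\notin M$, Criterion 2 makes $\theta$ affine in each of its distribution arguments. Hence

$$\sum_{\mathbf k}w_{\mathbf k}\,\theta(\vec q,\vec\nu_{\mathbf k})=\theta\Big(\vec q,\ \big(\textstyle\sum_kw^i_k\nu^i_k\big)_{i\in I}\Big),$$

and Lemma 3.9 applies to the right-hand side.

Thus (1) holds. By Lemma 3.7(1), this suffices also when $\alpha=\tau$.

A rule with a silent premise is a patience rule. It satisfies Criteria 2 and 3, and both the hypothesis and the conclusion concern plain answers. So the argument above applies with $\emptyset$ in place of $M$. ∎

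**Theorem 3.11 (Main theorem).** In every $M$-cool language:

1. $\approx_M$ is preserved by all operators of $\Sigma$.
2. $\simeq_M$ is preserved by all operators of $\Sigma$, by choice and by recursion. In particular, $G\simeq_MH$ implies $\mathrm{rec}\,X.G\simeq_M\mathrm{rec}\,X.H$.

*Proof.* (1) Let $R$ be the least $\Sigma$-closed relation containing $\approx_M$. It is symmetric. We check the simulation conditions by induction on the generation of $p\mathrel Rq$. They hold for pairs in $\approx_M$ by monotonicity.

Let $p_j\mathrel Rq_j$ for all $j$, and consider a transition of $f(\vec p)$. If its rule has only visible premises, use the induction hypothesis and Proposition 3.10, followed by Lemma 3.7(1) if the conclusion is silent. Otherwise it is a patience rule with a premise $p_i\xrightarrow{\tau}\mu$. By induction $\mu\sqsubseteq_R\delta_{q_i}$. Lemma 3.9 for $M=\emptyset$ then gives

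$$\theta(\vec p,\mu)\sqsubseteq_R\theta(\vec q,\delta_{q_i})=\delta_{f(\vec q)}.$$

So $R\subseteq{\approx_M}$.

(2) For the operators of $\Sigma$, apply Proposition 3.10 to $\approx_M$, which is $\Sigma$-closed by (1). For choice, use Lemma 3.7(4).

For recursion we may assume that only $X$ is free in $G$ and $H$. Put $p=\mathrm{rec}\,X.G$ and $q=\mathrm{rec}\,X.H$. For terms $C$ in which only $X$ is free, write $C[p]$ for $C[p/X]$. Let $S$ consist of all pairs $(C[p],C[q])$, and put $R=S;{\approx_M}$. Then $R$ is $\Sigma$-closed, contains $S$, and satisfies $R;{\approx_M}=R$.

We claim that every transition $C[p]\xrightarrow{\alpha}\mu$ is $M$-answered by $C[q]$ along $R$. The proof is by induction on the derivation of the transition, for all $C$ at once.

- If $C=f(C_1,\dots,C_n)$, use the induction hypothesis and Proposition 3.10.
- If $C=C_1+C_2$, use the induction hypothesis and Lemma 3.7(4).
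- If $C=\mathrm{rec}\,Y.D$, where we may assume $Y\ne X$, use the induction hypothesis for $D[C/Y]$ and Lemma 3.7(4).
- If $C=X$, then $G[p]\xrightarrow{\alpha}\mu$ has a shorter derivation, so $G[q]$ $M$-answers it along $R$. Since $G[q]\simeq_MH[q]$, Lemma 3.7(3) shows that $H[q]$ does too. By Lemma 3.7(4), so does $q$.

By the claim and Lemma 3.7(1–3), $R$ is an $M$-simulation. Hence so is ${\approx_M};S;{\approx_M}$. Exchanging $G$ and $H$ shows that its converse is one as well. The union of the two is symmetric, so it is contained in $\approx_M$, and therefore $R\subseteq{\approx_M}$. The claim for $C=X$ and its mirror image now give $p\simeq_Mq$. ∎

The case $M=\emptyset$ is the format we set out to find.

**Corollary 3.12.** If a language satisfies the three criteria, then weak probabilistic bisimilarity is a congruence for its operators. Its rooted version is a congruence for its operators, choice and recursion.

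**Example 3.13 (Continuation of Examples 3.3 and 3.4).** The answers given there show that $P\approx_{\mathsf s}P+a.\eta$ and $Q\approx_{\mathsf r}Q+a.\eta$. By Theorem 3.11 and the two counterexamples, the first pair is not in $\approx_{\mathsf r}$ and the second is not in $\approx_{\mathsf s}$.

The processes $P+Q$ and $P+Q+a.\eta$ are related by both $\approx_{\mathsf r}$ and $\approx_{\mathsf s}$. They are not related by $\approx_{\mathsf{rs}}$: that would require one of $b$, $c$, $u$ to be able to reach each of the classes of $b$ and $c$ with probability one. So the four equivalences are distinct, and $\approx_{\mathsf{rs}}$ is strictly finer than ${\approx_{\mathsf r}}\cap{\approx_{\mathsf s}}$.

### 3.3 Coarsest congruences

We now show that the restrictions in Definition 3.6 are forced. For $m,n\ge1$, let $U_{m,n}$ be a patient unary operator, written $U$ when $m$ and $n$ are fixed. For every $a\in A$ it has the rule

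$$\frac{x_1\xrightarrow{a}\xi_1}{U(x_1)\xrightarrow{a}\big\langle\underbrace{U(y_{1,1}),\dots,U(y_{1,1})}_{n},\ \dots,\ \underbrace{U(y_{1,m}),\dots,U(y_{1,m})}_{n}\big\rangle}.$$

Tuples are right-nested pairs, and a tuple with one entry is that entry. The rule draws $m$ samples and uses each of them $n$ times.

The *$M$-tests* are the operators $U_{m,n}$ with $m=1$ unless $\mathsf r\in M$, and $n=1$ unless $\mathsf s\in M$. Adding pairs and the $M$-tests to an $M$-cool language keeps it $M$-cool and changes no transition of an existing process.

**Theorem 3.14.** Consider an $M$-cool language with pairs and the $M$-tests. For finite-state processes $p_0$ and $q_0$ the following are equivalent:

1. $p_0\approx_Mq_0$;
2. $C[p_0]\approx C[q_0]$ for every $\Sigma$-context $C$;
3. $U(p_0)\approx U(q_0)$ for every $M$-test $U$.

*Proof.* Theorem 3.11 shows that (1) implies (2), which implies (3). Assume (3), and let $W$ be the set of states reachable from $p_0$ or $q_0$. We choose a test so large that the equivalence it induces on $W$ is an $M$-simulation. The difficulty is that a scheduler sees all the copies and may correlate their silent steps.

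*Choice of the test.* For $u\in W$ and $B\subseteq W$, put

$$\mathrm{val}(u,B)=\max\{\nu(B)\mid u\Rightarrow\nu\}.$$

The maximum exists by Lemma 2.6. Let $\beta$ be the largest of these finitely many values that is less than $1$.

Let $E$ be an equivalence on $W$. Whether $\mu\sqsubseteq^M_E\nu$ holds depends on $\mu$ only through $\mu/E$. Put $T_E(\nu)=\{\mu/E\mid\mu\sqsubseteq^M_E\nu\}$. Explicitly:

- If $\mathsf s\notin M$, this set consists of all $\nu'/E$ with $\nu\Rightarrow\nu'$.
- If $\mathsf s\in M$, it consists of the second marginals of the distributions on $\{(u,K)\in W\times W/E\mid\mathrm{val}(u,K)=1\}$ that have first marginal $\nu$.

Let $V_E(q,a)$ be the union of the sets $T_E(\sum_iw_i\nu_i)$ over all $a$-responses of $q$. A response amounts to weights on the finitely many $a$-transitions. By Lemma 2.6, the sets $T_E(\nu)$ and $V_E(q,a)$ are therefore projections of polyhedra. In particular they are closed and convex.

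Let $E$ range over all equivalences on $W$, let $q$ range over $W$, and let $a$, $\mu$ and $\nu$ range over the labels and targets of transitions in $W$. There are finitely many such choices. So there is $g>0$ such that each $\mu/E$ either belongs to $T_E(\nu)$ or has $\ell^1$-distance at least $g$ from it, and likewise for $V_E(q,a)$.

If $\mathsf s\in M$, choose $n$ with $\varepsilon:=2|W|\beta^n\le g/2$. Otherwise put $n=1$ and $\varepsilon=0$. If $\mathsf r\in M$, choose $m$ with

$$\frac2g\sqrt{\frac{|W|}m}<1-\beta.\tag{3}$$

Otherwise put $m=1$. Let $U=U_{m,n}$, and from now on let $u\mathrel Ev$ mean $U(u)\approx U(v)$. Since $p_0\mathrel Eq_0$, it suffices to show that the equivalence $E$ is an $M$-simulation. Fix $p\mathrel Eq$.

*Silent transitions.* The silent transitions of $U(u)$ are exactly the images of those of $u$. So if $p\xrightarrow{\tau}\mu$, the match for $U(p)\xrightarrow{\tau}U_*\mu$ yields $\mu\sqsubseteq_E\delta_q$.

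*Visible transitions.* Identify the tuples in the rule for $U$ with $m\times n$ arrays over $W$, with one row per sample. A silent transition of an array is a silent transition of one entry. By Lemma 2.9, bisimilar arrays are entrywise $E$-equivalent. Let $\Theta(\mu)$ be the law of the array whose rows are constant and are drawn independently from $\mu$.

Let $p\xrightarrow{a}\mu$. Then $U(q)$ answers the transition $U(p)\xrightarrow{a}\Theta(\mu)$. By Lemma 2.5(2), this gives an $a$-response $(w_i,q_i,\nu_i)$ of $q$ and distributions $\lambda_i$ with

$$\Theta(\nu_i)\Rightarrow\lambda_i\qquad\text{and}\qquad\Theta(\mu)\mathrel{\overline\approx}\lambda,\quad\text{where }\lambda=\sum_iw_i\lambda_i.$$

Under $\lambda$, therefore, every row lies within a single $E$-class, and the $m$ row classes are independent with law $\mu/E$. Let $\rho_{i,k}$ be the law of the class of row $k$ under $\lambda_i$.

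We claim that $\rho_{i,k}$ is within distance $\varepsilon$ of $T_E(\nu_i)$. If $\mathsf s\notin M$, this holds because projection onto an entry preserves $\Rightarrow$.

If $\mathsf s\in M$, fix a class $K$ and define, for an array $Z$,

$$\varphi(Z)=\prod_{j=1}^n\mathrm{val}(Z_{k,j},K).$$

For $u\xrightarrow{\tau}\kappa$, Lemma 2.5(1–2) gives $\sum_v\kappa(v)\,\mathrm{val}(v,K)\le\mathrm{val}(u,K)$. So no silent transition increases the expectation of $\varphi$. By Lemma 2.6, no run does either. Moreover $\varphi(Z)=1$ when row $k$ lies in $K$. Consequently, if row $k$ starts as $(u,\dots,u)$ with $\mathrm{val}(u,K)<1$, it ends in $K$ with probability at most $\beta^n$.

Now consider the joint law of the initial value $u$ and the final class $K$ of row $k$ in the run $\Theta(\nu_i)\Rightarrow\lambda_i$. Its marginals are $\nu_i$ and $\rho_{i,k}$. The pairs with $\mathrm{val}(u,K)<1$ have total mass at most $|W|\beta^n$. Replace $K$ by the class of $u$ in those pairs. The new second marginal lies in $T_E(\nu_i)$ and is within $\varepsilon$ of $\rho_{i,k}$. This proves the claim.

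Put $\rho_i=\frac1m\sum_k\rho_{i,k}$. By convexity, $\rho_i$ is within $\varepsilon$ of $T_E(\nu_i)$. Also $\sum_iw_i\rho_i=\mu/E$.

If $\mathsf r\notin M$, Lemma 3.7(1) now puts $\mu/E$ within $\varepsilon$ of $T_E(\sum_iw_i\nu_i)\subseteq V_E(q,a)$. Since $\varepsilon<g$, we have $\mu/E\in V_E(q,a)$. This says that $q$ $M$-answers $(a,\mu)$ along $E$.

If $\mathsf r\in M$, let $F$ be the empirical distribution of the $m$ row classes. Then $\rho_i=\mathbb E_{\lambda_i}F$. By Jensen's inequality, the independence of the row classes under $\lambda$, and the Cauchy–Schwarz inequality,

$$\sum_iw_i\,\|\rho_i-\mu/E\|_1\le\mathbb E_\lambda\|F-\mu/E\|_1\le\sum_{K\in W/E}\sqrt{\frac{\mu(K)}m}\le\sqrt{\frac{|W|}m}.$$

Every index $i$ with $\mu/E\notin T_E(\nu_i)$ has $\|\rho_i-\mu/E\|_1\ge g/2$. By (3), these indices have total weight less than $1-\beta$.

Let $B$ be the set of states with an $a$-transition to some $\nu$ such that $\mu\sqsubseteq^M_E\nu$. We have shown that $\mathrm{val}(q,B)>\beta$, so $\mathrm{val}(q,B)=1$. Running into $B$ and then taking such a transition is an $M$-answer to $(a,\mu)$ along $E$. ∎

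**Corollary 3.15.** In the setting of Theorem 3.14, suppose that the language has $0$ and prefixes, and that no state reachable from $p_0$ or $q_0$ performs the visible action $c$. Then $p_0\simeq_Mq_0$ if and only if $C[p_0]\approx C[q_0]$ for all contexts $C$, including those with choice and recursion.

*Proof.* One direction is Theorem 3.11. For the other, Theorem 3.14 gives $p_0+c\approx_Mq_0+c$.

A visible transition of $p_0$ is $M$-answered by a response of $q_0+c$. Replacing the state $q_0+c$ by $q_0$ turns this into a response of $q_0$ with the same weights and targets.

A silent transition of $p_0$ is matched by a run from $q_0+c$. This run cannot end in $q_0+c$, since that state performs $c$. So it almost surely visits an active node. Cutting it at the first active node gives a $\tau$-response of $q_0$, and the rest of the run shows that this response answers the transition. The transitions of $q_0$ are treated alike. ∎

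**Example 3.16 (The size of the test).** No single $\{\mathsf s\}$-test works for all finite-state processes. Put $b'=b+\tau.c$ and $v_k=\tau.\big((1-\frac1k)b'\oplus\frac1kc\big)$ for $k\ge2$, and consider

$$p=a.v_k\qquad\text{and}\qquad q=p+a.(\tfrac12b'\oplus\tfrac12c).$$

These are not related by $\approx_{\mathsf s}$, because $v_k$ cannot reach the class of $b'$ with probability one.

Yet $U_{1,n}(p)\approx U_{1,n}(q)$ whenever $\pi=(1-\frac1k)^n\ge\frac12$. To answer the extra transition, toss all $n$ coins. If all of them give $b'$, stop with probability $1/(2\pi)$. In every other case move all entries to $c$.

If $v_k$ is replaced by one state that has the silent transitions of all the $v_k$, this works for every $n$. So the implication from (3) to (1) in Theorem 3.14 can fail when there are infinitely many transitions.

Finally, the polynomial bound of Hermanns and Turrini [10] for $\approx$ extends to the three finer equivalences.

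**Theorem 3.17.** On finite automata with rational probabilities, $\approx_M$ and $\simeq_M$ can be computed in polynomial time.

*Proof.* Start with the full relation $R$. While some $(p,q)\in R$ violates the conditions for an $M$-simulation, delete $(p,q)$ and $(q,p)$. By monotonicity no pair of $\approx_M$ is ever deleted, so the process ends with $R={\approx_M}$ after quadratically many deletions.

Each check takes polynomially many linear programs of polynomial size. By Lemma 2.6, the condition $\mu\sqsubseteq_R\nu$ is linear in $\mu$, $\nu$, a flow and a coupling. This lets us compute $R^\bullet$, after which $\mu\sqsubseteq^M_R\nu$ is also a linear condition.

If $\mathsf r\notin M$, the existence of an $M$-answer is one linear program, with additional unknowns for the weights of the transitions and for a flow from $q$. If $\mathsf r\in M$, test each $a$-transition separately, and then test whether $q$ reaches the sources of the successful ones with probability one. One further round of checks computes $\simeq_M$. ∎

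## 4 Conclusion

We have given a congruence format for weak probabilistic bisimilarity and for its rooted version with choice and recursion. Compared with the simply WB cool format, the only new requirement is that the outcome of a step is neither resampled nor shared. Each way of relaxing this requirement has its own congruence, which on finite-state processes is the coarsest possible.

We have not described the coarsest congruences on infinite-state processes. Example 3.16 suggests that such a description must account for probabilities that approach one without attaining it.

## A Deferred proofs

### A.1 Properties of runs

*Proof of Lemma 2.5.* We discard nodes that are reached with probability zero. Conditioning a run $\mu\Rightarrow\nu$ on its first label gives runs $p\Rightarrow\nu_p$ with $\nu=\sum_p\mu(p)\nu_p$.

(1) Reflexivity and the claim about single transitions are immediate. To compose two runs, make each terminal node of the first idle. If its label is $p$, let it move into the second run conditioned on starting with label $p$.

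(2) A disjoint union of runs, with their initial distributions mixed by the weights $w_i$, gives the "if" direction. For the converse take $\nu_i=\sum_p\mu_i(p)\nu_p$.

(3) Let $N$ be a run from $\mu$ to $\mu'$, with labelling $\ell$. Suppose that $\pi$ is a distribution on its nodes and $\ell_*\pi\mathrel{\overline R}\lambda$. Gluing gives a coupling of $\pi$ and $\lambda$ supported on pairs $(n,q)$ with $\ell(n)\mathrel Rq$.

We build a run whose *main nodes* are these pairs, each labelled by its second component. It starts from such a coupling of the initial distribution of $N$ with $\nu$.

- If $n$ is terminal, so is $(n,q)$.
- If $n$ is idle, then $(n,q)$ moves idly to $(n',q)$ with the probability that $n$ moves to $n'$.
- If $n$ is active with successor distribution $\pi$, choose a run $q\Rightarrow\lambda$ with $\ell_*\pi\mathrel{\overline R}\lambda$, and a coupling of $\pi$ and $\lambda$ as above. The node $(n,q)$ moves idly into a private copy of this run. A terminal node of the copy with label $q'$ is made idle. It moves to $(n',q')$ with the conditional probability of $n'$ given $q'$ under the coupling.

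Each private run ends almost surely, and the node $n'$ chosen after it has law $\pi$. So the first components of the successive main nodes are distributed as the chain $N$. The new chain has countably many reachable nodes and stops almost surely. At its final node $(n,q)$, the label $\ell(n)$ has law $\mu'$ and satisfies $\ell(n)\mathrel Rq$. Take for $\nu'$ the law of $q$. ∎

### A.2 Flows

*Proof of Lemma 2.6.* Given a run from $\mu$ to $\nu$, let $\nu_k$ be the law of its label at time $k$, with the label frozen after termination. Then $\nu_k-\mu$ lies in the cone generated by the vectors $\mu_t-\delta_{p_t}$. This cone is finitely generated and hence closed. Since $\nu_k\to\nu$, it contains $\nu-\mu$.

Conversely, given the $f_t$, put

$$v(p)=\nu(p)+\sum_{t:\,p_t=p}f_t=\mu(p)+\sum_tf_t\,\mu_t(p).$$

Start from $\mu$. In state $p$, stop with probability $\nu(p)/v(p)$, and take each transition $t$ from $p$ with probability $f_t/v(p)$. States with $v(p)=0$ are never visited.

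Let $Q$ be the substochastic matrix of one such move. Then $v=\mu+vQ$, so the vector $e=\sum_k\mu Q^k$ of expected numbers of visits satisfies $e\le v$. The run therefore stops almost surely. It stops in $p$ with probability $e(p)\nu(p)/v(p)\le\nu(p)$. Both sides sum to $1$ over $p$, so they are equal. ∎

### A.3 Properties of answers

*Proof of Lemma 3.7.* (1) Monotonicity is immediate. Convexity follows from that of the lifting and from Lemma 2.5(2). Reflexivity of $\Rightarrow$ gives $R\subseteq R^\bullet$ and $\overline R\subseteq{\sqsubseteq^M_R}$. A coupling on $R^\bullet$ expresses $(\mu,\nu)$ as a convex combination of pairs $\delta_p\sqsubseteq_R\delta_q$, so $\overline{R^\bullet}\subseteq{\sqsubseteq_R}$. By convexity, a response satisfying (1) therefore answers $\mu$. The last assertion holds because every $\tau$-response satisfies $q\Rightarrow\sum_iw_i\nu_i$.

(2) Suppose that $\mu\sqsubseteq_R\nu\sqsubseteq_S\lambda$. Choose $\nu\Rightarrow\nu'$ with $\mu\mathrel{\overline R}\nu'$, and $\lambda\Rightarrow\lambda'$ with $\nu\mathrel{\overline S}\lambda'$. Lemma 2.5(3) gives $\lambda'\Rightarrow\lambda''$ with $\nu'\mathrel{\overline S}\lambda''$. Hence $\mu\sqsubseteq_{R;S}\lambda$.

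For Dirac distributions this says $R^\bullet;S^\bullet\subseteq(R;S)^\bullet$. Gluing couplings then gives the case $\mathsf s\in M$.

(3) Let $(w_i,q_i,\nu_i)$ be the response of $q$, and suppose first that $\alpha$ is visible. By Lemma 2.5(3),

$$q'\Rightarrow\sum_{i,j}w_iv_{ij}\,\delta_{q_{ij}},\qquad\text{with }q_i\mathrel Sq_{ij},\quad v_{ij}>0,\quad\sum_jv_{ij}=1.$$

Each $q_{ij}$ has a response $(u_{ijk},q_{ijk},\nu_{ijk})_k$ that $M$-answers $\nu_i$ along $S$. Then $(w_iv_{ij}u_{ijk},q_{ijk},\nu_{ijk})$ is an $\alpha$-response of $q'$.

If $\mathsf r\in M$, we have $\mu\sqsubseteq^M_R\nu_i\sqsubseteq^M_S\nu_{ijk}$ for all indices. Otherwise convexity gives

$$\mu\sqsubseteq^M_R\sum_iw_i\nu_i\sqsubseteq^M_S\sum_{i,j,k}w_iv_{ij}u_{ijk}\,\nu_{ijk}.$$

In both cases (2) completes the argument.

For $\alpha=\tau$, we first arrange that $q_i=q$ for all $i$. Concatenate the initial run of the response, its silent transitions, and a run $\sum_iw_i\nu_i\Rightarrow\nu'$ with $\mu\mathrel{\overline R}\nu'$. The result almost surely visits an active node, and the first such node is labelled $q$. Let $w'_n$ be the probability that this node is $n$, and let $\nu'_n$ be the law of the label following $n$. Then $(w'_n,q,\nu'_n)$, over the nodes with $w'_n>0$, is a $\tau$-response. The rest of the run gives $\sum_nw'_n\nu'_n\Rightarrow\nu'$, so it answers $\mu$. Now repeat the argument above for plain answers, taking every $q_{ij}$ to be $q'$ and using the additional hypothesis.

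(4) In the initial run of a response of $q$, add to each node a flag recording whether a silent transition has been taken. The unflagged nodes are labelled $q$; relabel them $q'$. This gives a run from $q'$. Its final law differs from the old one only in that a fraction of the mass of $q$ has moved to $q'$.

Split each index $i$ with $q_i=q$ in the same proportion between $q$ and $q'$, keeping $\nu_i$ and dropping zero weights. The result is a response of $q'$ with the same targets and the same average target, so it $M$-answers the same distributions. ∎
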